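\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\xmt}{(X,\mu,T)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bfseries Averaged multiple recurrence and bounds\\ for monochromatic sums and products}
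\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moreira proved that every finite colouring of the positive integers contains a monochromatic triple $\{x,x+y,xy\}$. We show that, for $r$ colours, such a triple is present in $\{1,\dots,N\}$ as soon as $N\geq\exp\exp\exp\big((10r)^{r+1}\big)$ (Theorem A). To our knowledge, this is the first bound for Moreira's theorem given by a tower of exponentials of fixed height. A bound of this kind was known for the pair $\{x+y,xy\}$, by work of Green and Sawhney.

The main ingredient is a multiple recurrence theorem (Theorem B) in which the coefficients of the iterates are averaged over large finite sets. Unlike Szemer\'edi's theorem, it holds with a lower bound that is polynomial in the density. Its proof adapts the orthogonality argument by which Charamaras separates an additive action from a finitely generated multiplicative one.
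\end{abstract}

\tableofcontents

\section{Introduction}

A central aim of arithmetic Ramsey theory is to find patterns that involve both addition and multiplication, and to determine how early they must appear. An \emph{$r$-colouring} of a set is a map from it to $[r]:=\{1,\dots,r\}$, and a subset is \emph{monochromatic} if this map is constant on it. The following theorem was the first major step towards Hindman's conjecture \cite{Hindman} on the pattern $\{x,y,x+y,xy\}$.

\begin{Theorem}[Moreira \cite{Moreira}]\label{moreira}
Every finite colouring of $\N$ contains a monochromatic triple $\{x,x+y,xy\}$ with $x>y>2$.
\end{Theorem}

By compactness, there is a least integer $M(r)$ such that every $r$-colouring of $[M(r)]$ contains such a triple. This paper is concerned with the size of $M(r)$.

The qualitative theory is by now well developed. Bergelson and Moreira \cite{BM} studied the pair $\{x+y,xy\}$ in countable fields by ergodic methods, and Richter \cite{Richter} obtained density theorems for it in the integers. Richter and Tsinas \cite{RT} proved a density strengthening of Theorem \ref{moreira}, which covers the triples $\{x,x+P(y),xy^m\}$ for integer polynomials $P$ with $P(0)=0$. A proof of Hindman's conjecture itself appears in the recent preprint \cite{OpenAI}.

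Much less is known about bounds. Alweiss \cite{Alweiss} gave a second proof of Theorem \ref{moreira}, with a primitive recursive bound for $M(r)$. Both his proof and Moreira's apply a theorem of van der Waerden type repeatedly, feeding the output of each application into the next. The number of applications grows with $r$, so neither proof leads to a tower of exponentials of fixed height. The problem of finding reasonable bounds was posed by Green \cite[Problem 22]{Green} for the pair $\{x+y,xy\}$, and in that form it has been solved.

\begin{Theorem}[Green and Sawhney \cite{GS}]\label{GS}
If $r$ is sufficiently large and $N\geq\exp\exp(r^{50})$, then every $r$-colouring of $[N]$ contains a monochromatic pair $\{x+y,xy\}$ with $x>y>2$.
\end{Theorem}

Theorem \ref{GS} gives no information on the colour of $x$, and we know of no bound of fixed height for $M(r)$ in the literature.

\subsection{Bounds for Moreira's theorem}

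Our first main result provides such a bound. For $r\geq2$, we put
\[
W_r:=\exp\exp\exp\big((10r)^{r+1}\big).
\]

\begin{TheoremA}[Quantitative form of Moreira's theorem]
For every $r\geq2$, we have $M(r)\leq W_r$.

More generally, let $m\in\N$, $W=W_r^{\,m^{r+1}}$ and $N\geq W$. For every $r$-colouring of $[N]$ there is an integer $y$ with $3\leq y\leq W$ such that
\[
\{x,\ x+y,\ xy^m\}
\]
is a monochromatic subset of $[N]$ for at least $N/W$ integers $x>y$.
\end{TheoremA}

Thus $M(r)\leq\exp\exp\exp\exp(O(r\log r))$. Write $\log^{(j)}$ for the $j$-fold iterated logarithm. Taking $(a,b,c)=(x,x+y,xy)$, we obtain the following.

\begin{Corollary}
If $N$ is sufficiently large, then every colouring of $[N]$ with at most $\frac12\log^{(4)}N/\log^{(5)}N$ colours contains a monochromatic solution of $ab=a^2+c$ in distinct integers.
\end{Corollary}

\begin{Remark}
We do not expect the height of our tower to be optimal, and for the pair $\{x+y,xy\}$ alone Theorem \ref{GS} is stronger. In the other direction, colouring $n$ according to $\lfloor\log_2n\rfloor$ shows that $M(r)\geq2^r$.
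\end{Remark}

\subsection{Averaged multiple recurrence}

By a \emph{system} $\xmt$ we mean a probability space with an invertible measure-preserving transformation. All sets and functions on $X$ are assumed to be measurable. We write $TF=F\circ T$, and $\E_{p\in P}$ denotes the average over a finite set $P$.

Moreira's proof requires one multiple recurrence statement for each colour. The following example shows that such statements cannot come with polynomial bounds.

\begin{Example}\label{behrend}
Using Behrend's construction, Bergelson, Host and Kra \cite[Theorem 2.1]{BHK} found a system in which, for every $j\in\N$, some set $G$ of positive measure satisfies
\[
\mu(G\cap T^{-t}G\cap T^{-2t}G)\leq\tfrac12\mu(G)^j\qquad\text{for all } t\neq0.
\]
\end{Example}

Our second main result says that this phenomenon disappears when each coefficient is averaged over a large finite set. The set to which we return may change with the coefficient in an arbitrary way, and no ergodicity is assumed.

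\begin{TheoremB}[Averaged multiple recurrence]
Let $k\in\N$ and $\gamma\in(0,1]$, and let $n,L,A$ be integers with
\[
n\geq(8k/\gamma)^{k+1}\qquad\text{and}\qquad A\geq L\geq16^n.
\]
Let $\xmt$ be a system and let $P_1,\dots,P_k$ be disjoint sets with $L$ elements each. For every $p\in P_1\cup\dots\cup P_k$, let $G_p\subseteq X$ and $a_p\in[A]$, and suppose that $p\mapsto a_p$ is injective on each $P_i$. Define
\[
R(t):=\E_{p_1\in P_1}\cdots\E_{p_k\in P_k}\ \mu\bigg(\bigcap_{i=1}^k\big(G_{p_i}\cap T^{-a_{p_i}t}G_{p_i}\big)\bigg).
\]
If $R(0)\geq\gamma$, then $R(t)\geq n^{-2}$ for at least $L^2$ positive integers $t\leq A^{L^5}$.
\end{TheoremB}

The lower bound for $R(t)$ does not depend on $L$ or $A$. This is what allows Theorem B to be iterated at a small cost.

\subsection{An application of Theorem B}

We deduce Theorem A from a statement about an arbitrary family of colourings of a system. For integers $r,d\geq2$, put
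\begin{equation}\label{parameters}
g:=(2r)^{(10r)^r},\qquad L:=16^g,\qquad H:=L^{2(dL^7)^r}.
\end{equation}

\begin{Theorem}\label{dynamical}
Let $\xmt$ be a system, let $Y\subseteq X$ satisfy $\mu(Y)\geq1/2$, and let $c_p\colon X\to[r]$ be a colouring for each $p\in[H]$. Then there are integers $3\leq p<s\leq H$ with $p^d\mid s$ such that
\[
\mu\big(\{x\in Y\colon c_p(x)=c_p(T^{s/p^d}x)=c_s(x)\}\big)\geq1/g.
\]
\end{Theorem}

To see the connection, let $c$ be a colouring of $\N$, and take $d=2$, $Tw=w+1$ and $c_p(w)=c(pw)$. The three colours above are then those of $x$, $x+y$ and $xy$, where $x=pw$ and $y=s/p$.

\begin{Remark}
Theorem \ref{dynamical} would be false with $H<2^{2^r}$, as one sees from the constant colourings $c_p=1+\lfloor\log_2\log_2p\rfloor$, $p\geq2$. So this route cannot give better than a doubly exponential bound for $M(r)$.
\end{Remark}

\subsection{Proof ideas}

Our starting point is the proof of the joint ergodicity theorem of Charamaras \cite[Theorem B]{Cha}, which treats averages of $T^tF\cdot S_tG$ for a finitely generated multiplicative action $S$. Finite generation provides many primes $p$ with the same $S_p$. When two of them are compared, as in the orthogonality criterion of Daboussi and K\'atai (see \cite{Katai}), the action $S$ cancels and only the correlation of $F$ with $T^{(p-q)t}F$ is left. Hence the totally ergodic part of $F$ is negligible, and only its rational part has to be analysed. Related eliminations of a product term by the Cauchy--Schwarz inequality occur in \cite{BM,Richter,GS}.

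Here the finiteness of the set of colours replaces finite generation: it provides many multipliers $p$ for which $pw$ has the same colour. The factorisations $ws=(pw)(s/p)$ all have the same product, so we may average over them without affecting the colour of the product. The corresponding sums involve shifts $T^{a_pt}$ with distinct coefficients $a_p$, and comparing two of them leaves the shift $T^{(a_p-a_q)t}$. This gives a finitary orthogonality criterion, Lemma \ref{orthogonality}.

\medskip
\noindent\textbf{Proof of Theorem B:}
For each $p$ we record a word of zeros and ones, saying whether $T^{a_pt}x\in G_p$ at $t=0$ and at several random times. By the orthogonality criterion, the distribution of this word over $p\in P_i$ is close to a rational function of $x$, provided that all the times are moved by a common random shift. After such a shift, recurrence is a consequence of the pigeonhole principle.

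It remains to remove the shift. This does no harm at the random times, but it can change the letter at time $0$ completely. We handle that letter by discarding, for each $i$ separately, the words that rarely occur together with a one at time $0$. The use of random samples and the discarding of light atoms are borrowed from proofs of the hypergraph removal lemma, in particular \cite{TaoRemoval}. The scales are chosen by the energy increment argument behind the finitary mean ergodic theorem (see \cite{TaoNorm}).

\medskip
\noindent\textbf{Proof of Theorem A:}
We follow the colour focusing scheme of \cite{Moreira}, with a large set of multipliers for each colour in place of a single one. At each stage, Theorem B yields either the required triple or a set of multipliers for a new colour, at a polynomial loss of density. The sets of multipliers have to be exponentially large in terms of the density. Since their size does not affect the density at later stages, this exponential is paid only once.

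\medskip
The proofs are self-contained, and none of the theorems quoted above is used in them.

\section{Preliminaries}\label{prelims}

Throughout this section, $B\geq2$ is an integer, $J\geq4$ is an even integer, and $\xmt$ is a system with a function $z\colon X\to\{0,\dots,B^J-1\}$ such that
\begin{equation}\label{clock}
z(Tx)\equiv z(x)+1\pmod{B^J}.
\end{equation}
The product of any system with the rotation on $\Z/B^J\Z$ has such a function. The map $(x,u)\mapsto T^ux$ identifies $\{z=0\}\times\{0,\dots,B^J-1\}$ with $X$. Under this identification, $\mu$ is a product measure whose second factor is uniform.

\subsection{Finitary rational factors}

Let $0\leq\ell\leq J/2$. An \emph{$\ell$-block} is an interval $\{jB^{J-\ell},\dots,(j+1)B^{J-\ell}-1\}$ with $j\in\Z$. The \emph{$\ell$-cell} of a point $x\in X$ is the set
\[
\{T^ux\colon B^\ell\mid u,\text{ and $z(x)$ and $z(x)+u$ lie in the same $\ell$-block}\}.
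\]
The $\ell$-cells partition $X$, and the partition becomes finer as $\ell$ increases. We write $E_\ell F(x)$ for the average of $F$ over the $\ell$-cell of $x$. By the product structure of $\mu$, the operator $E_\ell$ is the conditional expectation onto the $\sigma$-algebra of unions of $\ell$-cells. These $\sigma$-algebras increase with $\ell$, and they take the place of the rational factor of the system.

For $0\leq\ell\leq J/2-2$, we define the progression of times
\[
I_\ell:=\{B^\ell v\colon1\leq v\leq B^{J-2\ell-1}\}.
\]

\begin{Lemma}\label{cells}
Let $0\leq\ell\leq J/2-2$. Then the following hold:
\begin{itemize}
\item[\textup{(i)}] If $t\in I_\ell$ and $a\in\N$, then $T^{at}x$ lies in the $\ell$-cell of $x$ for all $x$ outside a set of measure at most $a/B$.
\item[\textup{(ii)}] If $\ell<\ell'\leq J/2-2$ and $u\in I_{\ell'}$, then $|(I_\ell+u)\setminus I_\ell|\leq|I_\ell|/B$.
\item[\textup{(iii)}] If $b$ is a positive or negative divisor of $B$, and $U\colon X\to[-1,1]$ satisfies $E_{\ell+2}U=0$, then $|\E_{t\in I_\ell}U(T^{bt}x)|\leq2/B$ for all $x\in X$.
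\end{itemize}
\end{Lemma}

\begin{proof}
(i) The shift $at$ is a multiple of $B^\ell$. So the assertion can fail only if $z(x)$ is among the last $at$ elements of its $\ell$-block. This has probability at most $at/B^{J-\ell}\leq a/B$.

(ii) The integer $u$ is a multiple of $B^\ell$ and $u\leq B^{J-\ell-2}$. Hence the set in question has $u/B^\ell\leq|I_\ell|/B$ elements.

(iii) The integers $z(x)+bt$, $t\in I_\ell$, form a progression whose step $|b|B^\ell$ divides $B^{\ell+2}$. Consider an $(\ell+2)$-block that meets this progression and is neither the first nor the last to do so. The progression meets it in a union of full residue classes modulo $B^{\ell+2}$ of the block. The corresponding points $T^{bt}x$ form a union of $(\ell+2)$-cells, on which $U$ sums to zero. The first and the last block each contain at most $B^{J-\ell-2}/B^\ell=|I_\ell|/B$ terms.
\end{proof}

\subsection{An orthogonality criterion}

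The next lemma is a finitary counterpart of the criterion in \cite[Section 2.2]{Cha}, combined with the splitting of a function into rational and totally ergodic parts.

\begin{Lemma}\label{orthogonality}
Let $P$ be a set with $L$ elements, and let $a_p$, $p\in P$, be distinct positive integers, at most $B/L$, whose non-zero differences all divide $B$. Then, for any functions $F_p\colon X\to[0,1]$ and any $0\leq\ell\leq J/2-2$, we have
\[
\E_{u\in I_\ell}\int_X\big|\E_{p\in P}T^{a_pu}F_p-\E_{p\in P}E_\ell F_p\big|\dmu
\leq\Big(\E_{p\in P}\|E_{\ell+2}F_p-E_\ell F_p\|_2^2\Big)^{1/2}+\frac3{\sqrt L}.
\]
\end{Lemma}

\begin{proof}
We decompose
\[
F_p=E_\ell F_p+D_p+U_p,\qquad D_p:=E_{\ell+2}F_p-E_\ell F_p,\qquad U_p:=F_p-E_{\ell+2}F_p,
\]
and estimate the three contributions separately.

By Lemma \ref{cells} (i), we have $\|T^{a_pu}E_\ell F_p-E_\ell F_p\|_1\leq1/L$ for all $u\in I_\ell$. The functions $D_p$ contribute at most $\E_{p\in P}\|D_p\|_1\leq(\E_{p\in P}\|D_p\|_2^2)^{1/2}$.

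Finally, $|U_p|\leq1$ and $E_{\ell+2}U_p=0$. Expanding the square and applying Lemma \ref{cells} (iii) to the terms with $p\neq q$, we obtain
\[
\E_{u\in I_\ell}\big\|\E_{p\in P}T^{a_pu}U_p\big\|_2^2
=\E_{p,q\in P}\int_XU_q\cdot\E_{u\in I_\ell}T^{(a_p-a_q)u}U_p\dmu
\leq\frac1L+\frac2B\leq\frac3L,
\]
since $B\geq L$. By the Cauchy--Schwarz inequality, the functions $U_p$ contribute at most $\sqrt{3/L}$. The lemma follows.
\end{proof}

\section{Proof of Theorem B}\label{proofB}

We keep the notation of Theorem B and put
\[
\eta:=\frac\gamma{8k},\qquad\delta:=n^{-3},\qquad J:=4nL+4,\qquad
B:=A^2\prod_{i=1}^k\ \prod_{\substack{\{p,q\}\subseteq P_i\\ p\neq q}}|a_p-a_q|.
\]
The hypotheses give
\begin{equation}\label{sizes}
n\geq64,\qquad k\leq n,\qquad\eta^{-k-1}\leq n,\qquad L^2\leq B\leq A^{L^3},\qquad a_p\leq B/L.
\end{equation}
Taking the product of the system with the rotation on $\Z/B^J\Z$, and lifting the sets $G_p$, does not change $R$. So we may assume that \eqref{clock} holds. Lemma \ref{orthogonality} then applies to each $P_i$ and each $\ell\leq2nL$.

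\subsection{Empirical distributions and the choice of scales}

Let $h\geq0$ and $\bt=(t_1,\dots,t_h)\in\Z^h$, and put $t_0=0$. For a word $w=(w_0,\dots,w_h)\in\{0,1\}^{h+1}$, let $F_{p,\bt,w}$ be the indicator function of the set
\[
\{x\in X\colon\one_{G_p}(T^{a_pt_j}x)=w_j\text{ for all }0\leq j\leq h\}.
\]
For fixed $p$ and $\bt$, these sets partition $X$. For $i\in[k]$ and $u\in\Z$, we define a probability measure $\nu_i^u=\nu_i^u(x,\bt)$ on $\{0,1\}^{h+1}$ by
\[
\nu_i^u(x,\bt)(w):=\E_{p\in P_i}F_{p,\bt,w}(T^{a_pu}x).
\]
It is the distribution of the word $\big(\one_{G_p}(T^{a_p(u+t_j)}x)\big)_{j=0}^h$ when $p$ is chosen uniformly from $P_i$. We abbreviate $\nu_i^0$ to $\nu_i$. The operators $E_\ell$ act on $\nu_i$ in the variable $x$, one word at a time, so $E_\ell\nu_i$ is again a probability measure for each $x$ and $\bt$.

For a signed measure $\nu$ on words, we put $\|\nu\|=\sum_w|\nu(w)|$. We write $\nu^\flat$ for its image under the map that deletes the letter $w_0$. Note that $\|\nu^\flat\|\leq\|\nu\|$.

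\begin{Lemma}\label{scales}
There are integers $0=\ell_0<\ell_1<\dots<\ell_n\leq2nL$ with the following property. Put $\bI_h:=I_{\ell_1}\times\dots\times I_{\ell_h}$, where $\bI_0$ consists of the empty tuple. Then, for all $0\leq h<n$ and $i\in[k]$,
\begin{equation}\label{shifted}
\E_{\bt\in\bI_h}\E_{u\in I_{\ell_{h+1}}}\int_X\big\|\nu_i^u-E_{\ell_{h+1}}\nu_i\big\|\dmu\leq\delta.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\ell_0,\dots,\ell_h$ have been chosen, with $h<n$ and $\ell_h\leq2hL$. For $\ell$ in the set $\{\ell_h+2,\ell_h+4,\dots,\ell_h+2L\}$, let
\[
e(\ell):=\sum_{i=1}^k\ \sum_{w\in\{0,1\}^{h+1}}\E_{\bt\in\bI_h}\E_{p\in P_i}\big\|(E_{\ell+2}-E_\ell)F_{p,\bt,w}\big\|_2^2.
\]
For these $L$ values of $\ell$, the operators $E_{\ell+2}-E_\ell$ are mutually orthogonal projections. As $\sum_w\|F_{p,\bt,w}\|_2^2=1$, we have $\sum_\ell e(\ell)\leq k$. Hence we may choose $\ell=\ell_{h+1}$ among them with $e(\ell)\leq k/L$.

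Fix $i$ and $w$. We apply Lemma \ref{orthogonality} to the functions $F_{p,\bt,w}$, $p\in P_i$, and then average over $\bt$ using the Cauchy--Schwarz inequality. This gives
\[
\E_{\bt\in\bI_h}\E_{u\in I_\ell}\int_X\big|\nu_i^u(w)-E_\ell\nu_i(w)\big|\dmu\leq\frac{\sqrt k+3}{\sqrt L}\leq\frac{4\sqrt n}{4^n}.
\]
There are at most $2^n$ words, and $4\sqrt n\,2^{-n}\leq n^{-3}$ for $n\geq64$. Summing over $w$ proves \eqref{shifted}.
\end{proof}

We fix these scales for the rest of the section. For $\bt\in\Z^h$ and $u\in\Z$, write $\bt+u=(t_1+u,\dots,t_h+u)$. Applying Lemma \ref{cells} (ii) to one coordinate at a time, we see that
\begin{equation}\label{invariance}
\big|\E_{\bt\in\bI_h}\phi(\bt+u)-\E_{\bt\in\bI_h}\phi(\bt)\big|\leq\frac hB\leq\delta
\end{equation}
whenever $0\leq h<n$, $u\in I_{\ell_{h+1}}$ and $\phi\colon\Z^h\to[0,1]$.

The estimate \eqref{shifted} need not hold with $u=0$. The next lemma shows that it essentially does once the letter $w_0$ is deleted.

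\begin{Lemma}\label{unshifted}
For all $0\leq h<n$ and $i\in[k]$, we have
\[
\E_{\bt\in\bI_h}\int_X\big\|\nu_i^\flat-E_{\ell_{h+1}}\nu_i^\flat\big\|\dmu\leq4\delta.
\]
\end{Lemma}

\begin{proof}
Write $\ell=\ell_{h+1}$. For $\bt\in\Z^h$, let $\Delta(\bt)\in[0,2]$ denote the integral in the statement. Directly from the definitions,
\[
\nu_i(x,\bt+u)^\flat=\nu_i^u(x,\bt)^\flat.
\]
Since $E_\ell$ is a contraction of $L^1(\mu)$, we have $\|F-E_\ell F\|_1\leq2\|F-F'\|_1$ whenever $E_\ell F'=F'$. Using this for each word, we get
\[
\Delta(\bt+u)\leq2\int_X\big\|\nu_i^u(x,\bt)^\flat-E_\ell\nu_i(x,\bt)^\flat\big\|\dmu(x).
\]
By \eqref{shifted}, the average of $\Delta(\bt+u)$ over $\bt\in\bI_h$ and $u\in I_\ell$ is therefore at most $2\delta$. Now apply \eqref{invariance} with $\phi=\Delta/2$.
\end{proof}

\subsection{Removing the shift}

\begin{proof}[Proof of Theorem B]
Choose $x$ according to $\mu$, each $p_i$ uniformly from $P_i$, and each $t_j$, $j\in[n]$, uniformly from $I_{\ell_j}$, all independently. For $t\in\Z$, define
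\[
\xi(t):=\prod_{i=1}^k\one_{G_{p_i}}(T^{a_{p_i}t}x).
\]
Then $R(t)=\Prob(\xi(0)=\xi(t)=1)$, and in particular $\Prob(\xi(0)=1)\geq\gamma$.

The $n$ events
\[
\{\xi(t_1)=\dots=\xi(t_h)=0,\ \xi(t_{h+1})=1\},\qquad0\leq h<n,
\]
are pairwise disjoint. We fix an $h$ for which this event has probability at most $1/n$. From now on we write
\[
\bt=(t_1,\dots,t_h),\qquad u=t_{h+1},\qquad\ell=\ell_{h+1},\qquad\pi_i=E_\ell\nu_i,
\]
and $\E$ without a subscript denotes expectation over $x$, $\bt$ and $u$.

We consider two sets of $k$-tuples of words $(w^{(1)},\dots,w^{(k)})$:
\begin{itemize}
\item $\mathcal{O}$ consists of the tuples with $w_0^{(i)}=1$ for all $i\in[k]$;
\item $\mathcal{N}$ consists of the tuples with $\prod_{i=1}^kw_j^{(i)}=0$ for all $j\in[h]$.
\end{itemize}
Membership of $\mathcal{N}$ does not depend on the letters $w_0^{(i)}$, so we may also regard $\mathcal{N}$ as a set of tuples of shortened words.

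As $p_1,\dots,p_k$ are independent, the joint distribution of the $k$ words at the times $u,u+t_1,\dots,u+t_h$, for given $x$, $\bt$ and $u$, is the product measure $\bigotimes_i\nu_i^u$. Likewise, their joint distribution at the times $0,t_1,\dots,t_h$ is $\bigotimes_i\nu_i$. We will use twice that, for probability measures $\alpha_i,\beta_i$ and any set $\mathcal{S}$,
\begin{equation}\label{products}
\Big|\Big(\bigotimes_i\alpha_i\Big)(\mathcal{S})-\Big(\bigotimes_i\beta_i\Big)(\mathcal{S})\Big|\leq\sum_i\|\alpha_i-\beta_i\|.
\end{equation}

\medskip
\noindent\underline{Claim 1}. We have $\E\,\big(\bigotimes_i\pi_i\big)(\mathcal{O}\cap\mathcal{N})\leq2/n$.

\smallskip
\noindent\emph{Proof of Claim 1.}
By \eqref{invariance}, applied for each fixed $u$, and by the choice of $h$,
\begin{align*}
\E\,\Big(\bigotimes_i\nu_i^u\Big)(\mathcal{O}\cap\mathcal{N})
&=\Prob\big(\xi(u)=1,\ \xi(t_1+u)=\dots=\xi(t_h+u)=0\big)\\
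&\leq\Prob\big(\xi(u)=1,\ \xi(t_1)=\dots=\xi(t_h)=0\big)+\delta\leq\frac1n+\delta.
\end{align*}
By \eqref{shifted} and \eqref{products}, replacing every $\nu_i^u$ by $\pi_i$ costs at most $k\delta$. Since $(k+1)\delta\leq1/n$, the claim follows.\hfill$\triangle$

\medskip
Given $x$ and $\bt$, call a shortened word $v\in\{0,1\}^h$ \emph{$i$-heavy} if
\[
\pi_i(1,v)\geq\eta\,\pi_i^\flat(v),
\]
and \emph{$i$-light} otherwise. Let $\mathcal{H}=\mathcal{H}(x,\bt)$ be the set of tuples $(v^{(1)},\dots,v^{(k)})$ in which $v^{(i)}$ is $i$-heavy for every $i$.

\medskip
\noindent\underline{Claim 2}. We have $\E\,\big(\bigotimes_i\nu_i^\flat\big)(\mathcal{H}\cap\mathcal{N})\leq3\eta$.

\smallskip
\noindent\emph{Proof of Claim 2.}
By the definition of heavy words, for every $x$ and $\bt$ we have
\[
\Big(\bigotimes_i\pi_i^\flat\Big)(\mathcal{H}\cap\mathcal{N})\leq\eta^{-k}\Big(\bigotimes_i\pi_i\Big)(\mathcal{O}\cap\mathcal{N}).
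\]
By Claim 1 and \eqref{sizes}, the expectation of the right-hand side is at most $2\eta^{-k}/n\leq2\eta$. By Lemma \ref{unshifted} and \eqref{products}, replacing every $\pi_i^\flat$ by $\nu_i^\flat$ costs at most $4k\delta\leq1/n\leq\eta$.\hfill$\triangle$

\medskip
\noindent\underline{Claim 3}. For each $i\in[k]$, we have $\E\sum_{v\text{ $i$-light}}\nu_i(1,v)\leq\eta$.

\smallskip
\noindent\emph{Proof of Claim 3.}
Fix $\bt$. The set of $i$-light words is determined by $\pi_i$, so it is constant on $\ell$-cells as a function of $x$. Since $\pi_i$ is the conditional expectation of $\nu_i$, it follows that
\[
\int_X\sum_{v\text{ $i$-light}}\nu_i(1,v)\dmu=\int_X\sum_{v\text{ $i$-light}}\pi_i(1,v)\dmu\leq\eta\int_X\sum_v\pi_i^\flat(v)\dmu=\eta.
\]
Averaging over $\bt$ proves the claim.\hfill$\triangle$

\medskip
Consider a tuple in $\mathcal{O}\cap\mathcal{N}$. Either its shortening lies in $\mathcal{H}\cap\mathcal{N}$, or for some $i$ its $i$-th word is $(1,v)$ with $v$ an $i$-light word. Hence Claims 2 and 3 give
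\[
\Prob\big(\xi(0)=1,\ \xi(t_1)=\dots=\xi(t_h)=0\big)
=\E\,\Big(\bigotimes_i\nu_i\Big)(\mathcal{O}\cap\mathcal{N})\leq(k+3)\eta\leq\frac\gamma2.
\]
Since $\Prob(\xi(0)=1)\geq\gamma$, we conclude that $h\geq1$ and
\[
\sum_{j=1}^h\E_{t\in I_{\ell_j}}R(t)=\sum_{j=1}^h\Prob\big(\xi(0)=\xi(t_j)=1\big)\geq\frac\gamma2.
\]
So, for some $j$, the average of $R$ over $I_{\ell_j}$ is at least $\gamma/(2n)\geq2n^{-2}$. As $R\leq1$, the number of $t\in I_{\ell_j}$ with $R(t)\geq n^{-2}$ is at least
\[
n^{-2}|I_{\ell_j}|\geq n^{-2}B^3\geq L^2.
\]
All of these are positive integers of size at most $B^J\leq A^{L^3(4nL+4)}\leq A^{L^5}$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

In this section, $g$, $L$ and $H$ are given by \eqref{parameters}.

\subsection{Proof of Theorem \ref{dynamical}}

Put $g_1=2r$ and $H_1=L^2$. For $1\leq k\leq r$, define
\[
n_k:=(8kg_k)^{k+1},\qquad g_{k+1}:=rn_k^2,\qquad H_{k+1}:=H_k^{dL^7}.
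\]
Then $H_{r+1}=H$. Since $8k\leq g_k^2$ and $r\leq g_k$, we have $g_{k+1}\leq g_k^{6k+7}\leq g_k^{10r}$. It follows that $n_k\leq g_{k+1}\leq g$, and therefore $L\geq16^{n_k}$, for all $k\leq r$.

Suppose that the conclusion of the theorem fails. We construct disjoint sets $P_1,\dots,P_{r+1}$ and \emph{distinct} colours $j_1,\dots,j_{r+1}\in[r]$, which is absurd. The set $P_k$ will consist of $L$ integers in $[3,H_k]$. Writing
\[
G_p:=\{x\in Y\colon c_p(x)=j_i\}\qquad\text{for } p\in P_i,
\]
we will ensure at stage $k$ that
\begin{equation}\label{induction}
\int_X\prod_{i=1}^k\E_{p\in P_i}\one_{G_p}\dmu\geq\frac1{g_k}.
\end{equation}

For every $p\in[3,L^2]$, the colouring $c_p$ takes some value on a subset of $Y$ of measure at least $1/(2r)$. At least $L$ of these integers $p$ give the same value. This provides $P_1$ and $j_1$.

Now suppose that stage $k\leq r$ is complete. Let
\[
Q:=\prod_{i=1}^k\prod_{p\in P_i}p^d,\qquad a_p:=\frac Q{p^d},\qquad A:=H_k^{dkL}.
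\]
The $a_p$ are distinct positive integers, and $A\geq\max(Q,L)$. For $t\in\N$, put
\[
\Theta_t:=\prod_{i=1}^k\E_{p\in P_i}\big(\one_{G_p}\cdot T^{a_pt}\one_{G_p}\big).
\]
In view of \eqref{induction}, Theorem B applies with $\gamma=1/g_k$ and $n=n_k$. It gives $L^2$ positive integers $t\leq A^{L^5}$ with $\int_X\Theta_t\dmu\geq n_k^{-2}$.

For each such $t$, let $s=Qt$. Then $s$ exceeds every element of $P_1\cup\dots\cup P_k$, and $s\leq A^{L^5+1}\leq H_{k+1}$. Moreover, there is a colour $j(t)$ such that
\begin{equation}\label{popular}
\int_X\Theta_t\cdot\one_{\{c_s=j(t)\}}\dmu\geq\frac1{rn_k^2}=\frac1{g_{k+1}}.
\end{equation}

Assume that $j(t)=j_i$ for some $i\leq k$. The function $\Theta_t$ is at most its $i$-th factor, and $a_pt=s/p^d$. Hence, by \eqref{popular}, some $p\in P_i$ satisfies
\[
\mu\big(G_p\cap T^{-s/p^d}G_p\cap\{c_s=j_i\}\big)\geq\frac1{g_{k+1}}\geq\frac1g.
\]
This is the conclusion of the theorem, which we have assumed to fail. So none of the colours $j(t)$ belongs to $\{j_1,\dots,j_k\}$.

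Since $L\geq r$, we can select $L$ of our $L^2$ integers $t$ for which $j(t)$ takes a common value $j_{k+1}$. Let $P_{k+1}$ be the set of the corresponding integers $s=Qt$. Observe that
\[
\Theta_t\leq\one_Y\prod_{i=1}^k\E_{p\in P_i}\one_{G_p}.
\]
Inserting this in \eqref{popular} and averaging over $s\in P_{k+1}$, we obtain \eqref{induction} at stage $k+1$. This completes the construction and the proof.\qed

\subsection{Deduction of Theorem A from Theorem \ref{dynamical}}

It suffices to prove the second assertion of Theorem A, as the first follows by taking $m=1$ and the initial segment of length $W_r$.\footnote{Here and in the statement of Theorem A, the bound $W_r$ may be replaced by the smaller integer $H^3$, with $d=2$. The proof below uses only that $N\geq H^{m+2}$.} Let $d=m+1$. We begin by checking that
\begin{equation}\label{final size}
H^{m+2}\leq W.
\end{equation}
We have $\log H=2(dL^7)^r\log L\leq d^rL^{8r}$, and so
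\[
(m+2)\log H\leq2^{r+2}m^{r+1}L^{8r}\leq m^{r+1}L^{9r}.
\]
Next, $\log(L^{9r})\leq25rg\leq g^2$ and $\log(g^2)=2(10r)^r\log(2r)\leq(10r)^{r+1}$. Thus $L^{9r}\leq\log W_r$, which proves \eqref{final size}.

Let $N\geq H^{m+2}$, let $c\colon[N]\to[r]$ be a colouring, and put $K=\lfloor N/H^m\rfloor$, so that $K\geq H^2\geq4H$. Let $X=[K]$ with the uniform measure, and let $T$ be the cyclic shift $w\mapsto w+1\pmod K$. Define
\[
c_p(w):=c(p^mw)\quad\text{for } p\in[H],\qquad Y:=\{w\in[K]\colon H<w\leq K-H\}.
\]
The colourings $c_p$ are well defined because $H^mK\leq N$, and $\mu(Y)\geq1/2$.

Theorem \ref{dynamical} gives integers $3\leq p<s\leq H$ with $p^{m+1}\mid s$, and at least $K/g$ points $w\in Y$, such that
\[
c(p^mw)=c\big(p^m(w+s/p^{m+1})\big)=c(s^mw).
\]
There is no reduction modulo $K$ in the middle term, since $w\leq K-H$. Put $y=s/p$ and $x=p^mw$. The three arguments of $c$ above are then $x$, $x+y$ and $xy^m$, and all of them lie in $[N]$. Moreover,
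\[
3\leq p^m\leq y\leq H<x.
\]
Distinct points $w$ give distinct integers $x$. By \eqref{final size}, we have $y\leq W$, and the number of these integers is at least
\[
\frac Kg\geq\frac N{2gH^m}\geq\frac N{H^{m+2}}\geq\frac NW.
\]
The proof of Theorem A is complete.\qed

\end{document}
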